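\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}_\Lambda}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\begin{document}

\centerline{\Large\bf A short proof that Tannaka groups attached}
\smallskip
\centerline{\Large\bf to abelian varieties are almost connected}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract}: The convolution of perverse sheaves on an abelian variety $X$, over $\C$ or over the algebraic closure of a finite field, gives rise to reductive groups. Weissauer proved that their groups of connected components are dual to groups of torsion points of $X$. We give a short proof that is the same in all characteristics. It rests on two facts: classes in $H^1(X)$ act as derivations for the convolution product, and the algebra of functions on a finite group has no nonzero derivations.}

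\section{Introduction}

Throughout, $k$ is $\C$ or an algebraic closure of a finite field. Sheaves have coefficients in $\Lambda=\overline\Q_l$ for a prime $l$ invertible in $k$, and for $k=\C$ we also allow $\Lambda=\C$. A smooth projective variety $Y$ over $k$ with a base point $y_0$ maps to its Albanese variety. The convolution powers of the direct image of $\Lambda_Y[\dim Y]$ are governed by a reductive group $G(Y,y_0)$, and Weissauer [We] proposed its commutator group $G(Y)$ as a tool for Brill--Noether theory in higher dimensions. To apply highest weight theory to such groups one has to know their connected components. These are determined by the main theorem of [We], for which we give a simpler proof.

\medskip
{\it The Tannaka group}. Let $X$ be an abelian variety over $k$ with group law $a$. The convolution $K*L=Ra_*(K\boxtimes L)$ makes $D^b_c(X,\Lambda)$ a tensor category. Here tensor categories and tensor functors are always $\Lambda$-linear and symmetric monoidal. The rank one skyscraper sheaves satisfy $\delta_x*\delta_y=\delta_{x+y}$, and $\delta_0$ is the unit. Let $P(X)$ be the category of semisimple perverse sheaves, which in positive characteristic are required to be defined over a finite field. Let $D^{ss}(X)$ be the {\it full} subcategory of $D^b_c(X,\Lambda)$ of finite direct sums of their shifts. An object of $D^{ss}(X)$ is {\it negligible} if all its simple constituents have Euler characteristic $\chi=0$, and {\it clean} if none has.

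We recall the construction of Kr\"amer and Weissauer [KrW], completed in positive characteristic by [W2, thms.~1 and 2].

\begin{itemize}
\item[(T1)] $D^{ss}(X)$ is stable under convolution, and $N*K$ is negligible whenever $N$ is.
\item[(T2)] There is a quotient $\overline D^{ss}(X)$ of $D^{ss}(X)$ by a tensor ideal of morphisms, in which exactly the negligible objects become zero. It is a semisimple super Tannakian category with group $\G(X)=\G_{geom}(X)\times\Gm$. The first factor is a pro-reductive group, and the second records the perverse degree.
\item[(T3)] For $K,L\in P(X)$ the complex $K*L$ is the sum of a perverse sheaf and a negligible complex. The essential image $\overline P(X)$ of $P(X)$ in $\overline D^{ss}(X)$ is tensor equivalent to $\Rep(\G_{geom}(X))$. The irreducible representations correspond to the simple clean perverse sheaves $K$, and they have dimension $\chi(K)$.
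\end{itemize}

The $\delta_x$ for torsion points $x\in X(k)$ generate a tensor subcategory, whose Tannaka group is the profinite group $\Hom(X(k)_{tors},\Lambda^*)$. In terms of the dual abelian variety $\hat X$, this is the group written $\pi_1^{et}(\hat X,0)(-1)$ in [We]. The inclusion of the subcategory corresponds to an epimorphism $\pi_X$ from $\G(X)$ onto this group.

\begin{Theorem}[{[We, thm.~2]}] \label{main}
For every abelian variety $X$ over $k$, the identity component $\G(X)^0$ is equal to the kernel of
$$\pi_X:\ \G(X)\ \twoheadrightarrow\ \pi_1^{et}(\hat X,0)(-1)\ .$$
\end{Theorem}

{\it Earlier proofs}. Weissauer starts from the perverse sheaf $K$ attached to the regular representation of a finite quotient of order $d$. It satisfies $K*K\cong d\cdot K$ up to negligible terms, which he removes by induction on $\dim X$. He then passes from $\C$ to finite fields by the method of [Dr], which depends on de Jong's conjecture. He concludes with Fourier analysis of trace functions, after extending the theorem of [Dr2] on compatible systems to perverse sheaves. Over $\C$ a second proof is due to Kr\"amer [Kr]. It covers all holonomic $\mathcal D$-modules and is based on Schnell's results [Sch] on their Fourier--Mukai transform. Podelski [P] has extended the statement to $\mathcal D$-modules on complex semiabelian varieties. For $\Gm$ over a finite field there is an analogous theorem of Katz [Ka, ch.~8], whose arithmetic methods are developed for general commutative groups in [FFK].

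\medskip
{\it The present proof}. We use the facts (T1)--(T3), which define the group in the theorem, and otherwise only basic properties of the cohomology of curves and abelian varieties. There is no induction, no Fourier transform of any kind and no change of $k$ or $\Lambda$. The classification of negligible sheaves is not needed either.

As in [We] we look at the regular representation, but we keep its {\it algebra structure}. A class $\alpha\in H^1(X,\Lambda)$ gives a morphism $\alpha_K:K\to K[1]$ for every complex $K$, and these morphisms obey the Leibniz rule for convolution. On the algebra of functions on a finite group, $\alpha$ is therefore a derivation, and so it is zero. But a simple perverse sheaf killed by all $\alpha$ is supported in a point.

Some of the ingredients have precedents. The morphism $\alpha_K$ is the derivative of a character twist. In this sense lemma \ref{leibniz} is a first order form of [KrW, prop.~4.1], which says that twists are tensor functors. Likewise lemma \ref{point} is a first order form of [W2, lemma 4], on simple perverse sheaves that are fixed by twists. Vanishing cup products are played off against an ample class, for another purpose, in [BSS, sect.~3]. The computation in proposition \ref{vanish} is the classical proof that a commutative separable algebra has no nonzero derivations. Our contribution is to apply it to the action of $H^1(X,\Lambda)$ on the convolution category.

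\medskip
Section \ref{cup} treats the morphisms $\alpha_K$, and section \ref{negl} shows that they survive when negligible complexes are discarded. Theorem \ref{main} is proved in section \ref{finite}. Section \ref{inv} is a complement, in which the same method gives the invertible objects and the connectedness of the groups $G(Y)$.

\section{Cup products} \label{cup}

Let $Z$ be a variety over $k$. We view $\alpha\in H^1(Z,\Lambda)$ as a morphism $\Lambda_Z\to\Lambda_Z[1]$, and for $K\in D^b_c(Z,\Lambda)$ we put
$$\alpha_K\ =\ 1_K\otimes\alpha:\quad K\longrightarrow K\otimes\Lambda_Z[1]\ .$$
This is additive in $\alpha$, natural in $K$ and compatible with pullback. For a proper morphism $f:Z'\to Z$, the projection isomorphism $Rf_*(M)\otimes N\cong Rf_*(M\otimes f^*N)$ is natural in $N$. Hence
\begin{equation}\label{proj}
\alpha_{Rf_*M}\ =\ Rf_*\bigl((f^*\alpha)_M\bigr)\ .
\end{equation}

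On $X$ we put $J=\delta_0[1]$ and identify $K\otimes\Lambda_X[1]$ with $K*J$. Thus $\alpha_K$ is a morphism $K\to K*J\cong K[1]$. With this notation all signs are contained in the commutativity constraints $\tau_{K,L}:K*L\to L*K$.

\begin{Lemma}\label{leibniz}
For $\alpha\in H^1(X,\Lambda)$ and complexes $K,L$ on $X$, the following morphisms $K*L\to K*L*J$ agree:
$$\alpha_{K*L}\ =\ 1_K*\alpha_L\ +\ (1_K*\tau_{J,L})\circ(\alpha_K*1_L)\ .$$
\end{Lemma}

{\it Proof}. Let $p_1,p_2:X\times X\to X$ be the projections. By the K\"unneth formula $a^*\alpha=p_1^*\alpha_1+p_2^*\alpha_2$ for certain classes $\alpha_i$. Restriction to $X\times 0$ and $0\times X$ shows $\alpha_1=\alpha_2=\alpha$. On $K\boxtimes L=p_1^*K\otimes p_2^*L$ the class $p_2^*\alpha$ acts by $1_K\boxtimes\alpha_L$. The class $p_1^*\alpha$ acts by $\alpha_K\boxtimes 1_L$, followed by the symmetry that moves the constant factor $\Lambda[1]$ past $p_2^*L$. Now apply $Ra_*$ and use (\ref{proj}). \qed

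\begin{Lemma}\label{point}
Let $K$ be a simple perverse sheaf on $X$ with $\alpha_K=0$ for all $\alpha\in H^1(X,\Lambda)$. Then $K\cong\delta_x$ for some $x\in X(k)$.
\end{Lemma}

{\it Proof}. Suppose the support of $K$ has dimension $s>0$. On a dense open subset of the support, $K$ is a shifted local system. In this subset we choose a smooth connected locally closed curve $C$. Then $K|_C=E[s]$ for a local system $E$ of rank $r>0$.

By assumption $1_E\otimes\alpha|_C$ vanishes in $\Hom(E,E[1])=H^1(C,\mathcal End(E))$. This class is the image of $\alpha|_C$ under the inclusion of the scalars $\Lambda_C\to\mathcal End(E)$. The inclusion is split by $\frac1r$ times the trace, so $\alpha|_C=0$ for all $\alpha$.

Let $\overline C$ be the smooth projective completion of $C$, and let $f:\overline C\to X$ be the finite morphism that extends the inclusion. The restriction $H^1(\overline C,\Lambda)\to H^1(C,\Lambda)$ is injective, so $f^*$ vanishes on $H^1(X,\Lambda)$. It then also vanishes on $H^2(X,\Lambda)=\bigwedge^2H^1(X,\Lambda)$; see [Mi, thm.~15.1] for this equality. But an ample line bundle on $X$ has positive degree on $\overline C$, so its Chern class has nonzero pullback. This contradiction shows $s=0$. \qed

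\section{Negligible complexes} \label{negl}

In $\overline D^{ss}(X)$ every morphism $K\to K[1]$ with $K$ perverse is zero, so this category does not see $\alpha_K$. We use a finer quotient.

Consider the morphisms in $D^{ss}(X)$ that factor through a negligible complex. They are stable under linear combinations and under composition with arbitrary morphisms. By (T1) they are also stable under convolution with arbitrary morphisms. Dividing the $\Hom$ spaces by them, we obtain an additive tensor category $\cQ$ with the same objects. By (T2) the quotient functor to $\overline D^{ss}(X)$ factors into full tensor functors
$$D^{ss}(X)\ \longrightarrow\ \cQ\ \longrightarrow\ \overline D^{ss}(X)\ .$$
Since the first functor is full, the $\alpha_K$ are natural for all morphisms of $\cQ$. The formula of lemma \ref{leibniz} also holds in $\cQ$.

\begin{Lemma}\label{survive}
Let $K\in P(X)$ be clean. A morphism $K\to K[1]$ that vanishes in $\cQ$ already vanishes in $D^b_c(X,\Lambda)$.
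\end{Lemma}

{\it Proof}. The morphism is a sum of composites $K\to N[n]\to K[1]$ with simple negligible perverse sheaves $N$. There are no morphisms of negative degree between perverse sheaves. Moreover $\Hom(K,N)=\Hom(N,K)=0$, because $K$ is semisimple and clean. So the first arrow is zero for $n\le0$, and the second is zero for $n\ge1$. \qed

\begin{Lemma}\label{embed}
The complexes $K\oplus N$, with $K\in P(X)$ clean and $N$ negligible, form a full tensor subcategory $\cP$ of $\cQ$. The functor $\cP\to\overline P(X)$ is a tensor equivalence.
\end{Lemma}

{\it Proof}. By (T1) and (T3), $\cP$ is stable under convolution. The functor is full and essentially surjective by construction. Since $K\oplus N\cong K$ in $\cQ$, it suffices to check faithfulness on clean perverse sheaves. Let $\varphi:K\to L$ be a nonzero morphism between two of them. By semisimplicity there is a simple summand $S$ of $K$ such that $1_S$ factors as $S\to K\stackrel{\varphi}{\to}L\to S$. By (T2) the object $S$ is nonzero in $\overline P(X)$, and hence so is $\varphi$. \qed

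\medskip
From now on we regard $\Rep(\G_{geom}(X))\simeq\cP$ as a full tensor subcategory of $\cQ$.

\section{Finite component groups} \label{finite}

Theorem \ref{main} will follow from the next statement, which is [We, thm.~3].

\begin{Theorem}\label{torsion}
Let $H$ be a finite quotient of $\G_{geom}(X)$. Then every irreducible representation of $H$ corresponds to a skyscraper sheaf $\delta_x$ in a torsion point $x\in X(k)$.
\end{Theorem}

{\it The algebra of functions on $H$}. Let $R$ be the commutative algebra of functions $H\to\Lambda$, with $H$ acting by left translation. The characteristic functions $e_h$ of the elements $h\in H$ are permuted by $H$. So the multiplication $m:R\otimes R\to R$, the unit $u:\Lambda\to R$ and the map
$$c:\ \Lambda\to R\otimes R\ ,\qquad 1\mapsto\sum_{h\in H}e_h\otimes e_h$$
are morphisms in $\Rep(H)$. With $\tau$ the flip of $R\otimes R$, put
$$m_{12}=m\otimes1\ ,\qquad m_{13}=m_{12}\circ(1\otimes\tau)\ ,\qquad m_{23}=1\otimes m\ .$$
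These maps send $x\otimes y\otimes z$ to $xy\otimes z$, $xz\otimes y$ and $x\otimes yz$ respectively. For $z\in R$ we have $e_hz=z(h)e_h$, and therefore
$$\sum_{h\in H}\bigl(e_h^2\otimes z+e_hz\otimes e_h-e_h\otimes e_hz\bigr)\ =\ \sum_{h\in H}e_h\otimes z\ =\ 1\otimes z\ .$$

Now apply the tensor functor $\Rep(H)\to\cQ$ given by lemma \ref{embed}, and keep the names of the morphisms. The algebra $R$ becomes an associative, commutative and unital algebra $A$ in $\cQ$. The last identity becomes
\begin{equation}\label{separable}
(m_{12}+m_{13}-m_{23})\circ(c*1_A)\ =\ u*1_A\ .
\end{equation}

\begin{Proposition}\label{vanish}
For every $\alpha\in H^1(X,\Lambda)$ the morphism $\alpha_A$ vanishes in $\cQ$.
\end{Proposition}

{\it Proof}. We compute in $\cQ$. Put $\partial=\alpha_A$, $\mu=m*1_J$ and
$$b\ =\ \mu\circ(1_A*\partial):\quad A*A\longrightarrow A*J\ .$$
In the notation of elements, $b$ would be $x\otimes y\mapsto x\,\partial y$. Naturality of $\alpha$ and lemma \ref{leibniz} give
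$$\partial\circ m\ =\ \mu\circ\alpha_{A*A}\ =\ b+\mu\circ(1_A*\tau_{J,A})\circ(\partial*1_A)\ .$$
Since $m$ is commutative, $\mu=\mu\circ(\tau*1_J)$. So the last term is equal to $\mu\circ\tau_{A*J,A}\circ(\partial*1_A)$, which is $b\circ\tau$ by the naturality of the symmetry. Thus $\partial$ is a derivation:
\begin{equation}\label{derivation}
\partial\circ m\ =\ b+b\circ\tau\ .
\end{equation}
Convolve (\ref{derivation}) with $1_A$ on the left and compose with $\mu$. The left side becomes $b\circ m_{23}$. Since $m$ is associative, we have $\mu\circ(1_A*b)=\mu\circ(m*\partial)=b\circ m_{12}$. So the right side becomes $b\circ m_{12}+b\circ m_{13}$, and we obtain
$$b\circ(m_{12}+m_{13}-m_{23})\ =\ 0\ .$$
This is the rule $x\,\partial(yz)=xy\,\partial z+xz\,\partial y$. Together with (\ref{separable}) it gives $b\circ(u*1_A)=0$. But $b\circ(u*1_A)=\partial$, because $u$ is the unit of $A$. \qed

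\medskip
{\it Proof of theorem \ref{torsion}}. Let $K$ be the simple clean perverse sheaf attached to an irreducible representation of $H$. This representation is a direct summand of $R$, so $K$ is a direct summand of $A$ in $\cQ$. By proposition \ref{vanish} and naturality, every $\alpha_K$ vanishes in $\cQ$. By lemma \ref{survive} it vanishes in $D^b_c(X,\Lambda)$, and lemma \ref{point} gives $K\cong\delta_x$. The representation then has dimension $\chi(\delta_x)=1$, so its $d$-th tensor power is trivial for $d=\#H$. Hence $\delta_{dx}\cong\delta_0$ and $dx=0$. \qed

\medskip
{\it Proof of theorem \ref{main}}. The target of $\pi_X$ is profinite, so the kernel of $\pi_X$ contains $\G(X)^0$. Conversely, $\G(X)^0$ is the intersection of the kernels of the finite quotients $\G(X)\to H$. Since $\Gm$ is connected, each of these factors through $\G_{geom}(X)$. By theorem \ref{torsion} every representation of $H$ is a sum of characters $\delta_x$ with $x$ torsion, and the kernel of $\pi_X$ acts trivially on these by definition. So the kernel of $\pi_X$ has trivial image in every $H$, and it lies in $\G(X)^0$. \qed

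\section{Invertible objects} \label{inv}

The next result is [KrW, prop.~10.1] for $k=\C$ and [We, prop.~3] in positive characteristic. It also follows directly from our lemmas.

\begin{Proposition}\label{units}
A simple perverse sheaf $K\in P(X)$ with $\chi(K)=1$ is a skyscraper sheaf.
\end{Proposition}

{\it Proof}. The sheaf $K$ corresponds to a character, so it is invertible in $\cQ$ by lemma \ref{embed}. Hence $\Hom_{\cQ}(K,K*J)\cong\Hom_{\cQ}(\delta_0,J)$. This space is a quotient of $\Hom(\delta_0,\delta_0[1])=0$. So all $\alpha_K$ vanish in $\cQ$, and lemmas \ref{survive} and \ref{point} apply. \qed

\begin{Corollary}
Every algebraic quotient $G$ of $\G(X)$ satisfies $[G,G]=[G^0,G^0]$. In particular the groups $G(Y)$ are connected.
\end{Corollary}

{\it Proof}. The factor $\Gm$ is central and connected, so we may assume that $G$ is a quotient of $\G_{geom}(X)$. After dividing by $[G^0,G^0]$ we may assume that $G^0$ is a torus. We then have to show that $G$ is commutative.

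Let $f:X\to X$ be multiplication by $n=\#(G/G^0)$. This is a finite homomorphism, so $f_*$ is a tensor functor, and it preserves $P(X)$ by the decomposition theorem. It preserves Euler characteristics, which are nonnegative on $P(X)$, so it also preserves negligible complexes. Hence it induces a tensor functor $\cP\to\cP$. For a simple perverse sheaf $K$, adjunction gives $\Hom(\delta_y,f_*K)=\bigoplus_{nx=y}\Hom(\delta_x,K)$. Therefore
\begin{itemize}
\item[$(\dagger)$] if $\delta_y$ is a summand of $f_*K$, then $K\cong\delta_x$ for some $x$ with $nx=y$.
\end{itemize}

The direct summands of the objects $f_*K$, for $K\in\Rep(G)$, form a Tannakian subcategory $\Rep(G')$ of $\cP$. By [DM, prop.~2.21] the group $G'$ is a quotient of $\G_{geom}(X)$ and a closed subgroup of $G$. Suppose $\delta_y\in\Rep(G')$ for a torsion point $y$. By $(\dagger)$ we have $y=nx$ with $\delta_x\in\Rep(G)$. The character $\delta_x$ has finite order, so it factors through $G/G^0$, and $y=nx=0$. By theorem \ref{torsion} the group $G'$ is therefore connected. It lies in $G^0$, so it is a torus.

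Now let $K$ be a simple clean perverse sheaf in $\Rep(G)$. Then $f_*K$ is a nonzero representation of the torus $G'$, so it has a simple summand of Euler characteristic one. By proposition \ref{units} and $(\dagger)$, the sheaf $K$ is a skyscraper sheaf. Thus all irreducible representations of the reductive group $G$ have dimension one, and $G$ is commutative. \qed

\bigskip\bigskip\noindent
{\bf References}

\medskip\noindent
[BSS] Bhatt B., Schnell C., Scholze P., {\it Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. 24 (2018), arXiv:1702.06395

\medskip\noindent
[DM] Deligne P., Milne J., {\it Tannakian categories}, in: Lecture Notes in Mathematics 900, Springer (1982)

\medskip\noindent
[Dr] Drinfeld V., {\it On a conjecture of Kashiwara}, Math. Res. Lett. 8 (2001), 713--728

\medskip\noindent
[Dr2] Drinfeld V., {\it On a conjecture of Deligne}, Moscow Math. J. 12 (2012)

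\medskip\noindent
[FFK] Forey A., Fres\'an J., Kowalski E., {\it Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv:2109.11961

\medskip\noindent
[Ka] Katz N.M., {\it Convolution and equidistribution: Sato--Tate theorems for finite-field Mellin transforms}, Ann. of Math. Studies 180, Princeton (2012)

\medskip\noindent
[Kr] Kr\"amer T., {\it Characteristic cycles and the microlocal geometry of the Gauss map, I}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022), arXiv:1604.02389

\medskip\noindent
[KrW] Kr\"amer T., Weissauer R., {\it Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015), 531--568

\medskip\noindent
[Mi] Milne J., {\it Abelian varieties}, in: Arithmetic Geometry, Springer (1986)

\medskip\noindent
[P] Podelski C., {\it Tannaka groups of holonomic $\mathcal D$-modules on semi-abelian varieties are almost connected}, arXiv:2611.22919 (2026)

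\medskip\noindent
[Sch] Schnell C., {\it Holonomic D-modules on abelian varieties}, Publ. Math. IH\'ES 121 (2015), arXiv:1307.1937

\medskip\noindent
[We] Weissauer R., {\it Why certain Tannaka groups attached to abelian varieties are almost connected}, arXiv:1207.4039 (2012)

\medskip\noindent
[W2] Weissauer R., {\it Vanishing theorems for constructible sheaves on abelian varieties over finite fields}, Math. Ann. 365 (2016); numbering as in arXiv:1407.0844

\end{document}
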